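\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Sum of squares decompositions of fixed length]{Universality and undecidability for exact sum of squares decompositions of fixed length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of writing a rational polynomial as a sum of a prescribed number of squares of polynomials over a given real field. We show that it is as general as the problem of finding rational points on varieties, already for two variables and $64$ squares. From any projective variety $X$ over $\Q$ we construct a sum of $71$ squares in $\Q[s,t]$ that is a sum of $64$ squares over a real number field $K$ if and only if $X$ has a $K$-point.

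It follows that, for every fixed $r\ge 64$, recognizing the sums of $r$ squares in $\Q[s,t]$ is equivalent to Hilbert's tenth problem over $\Q$, and so is undecidable by the recently announced solution of that problem. Over $\R$ the same question is complete for the existential theory of the reals. We also show that a decomposition over any real number field can be turned by linear algebra into a rational decomposition with a denominator of explicitly bounded degree.
\end{abstract}
\maketitle

\section{Introduction}

The number of squares needed to represent a non-negative polynomial has been studied for as long as the representations themselves. D.~Hilbert \cite{Hilbert} showed in 1888 that three squares suffice for real quartics in two variables. Over the rationals, Y.~Pourchet \cite{Pourchet} proved in 1971 that five squares suffice for every non-negative polynomial in one variable. For two variables and arbitrary degree no such bound exists, by a theorem of M.~D.~Choi, Z.~D.~Dai, T.~Y.~Lam and B.~Reznick \cite{CDLR}. The least number of squares needed for a given polynomial is called its \emph{length}.

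Sum of squares (SOS) decompositions now serve as certificates of non-negativity, and there are several methods to compute them exactly. H.~Peyrl and P.~Parrilo \cite{PP} round numerical solutions of strictly feasible semidefinite programs, and S.~Laplagne \cite{Laplagne} treats degenerate programs by facial reduction. An algorithm of M.~Safey El Din and L.~Zhi \cite{SZ} decides in all cases whether a rational decomposition exists. These methods do not minimize the number of squares. Short rational decompositions can be computed in one variable \cite{KMV}. In several variables, the length over $\R$ is one of the basic questions about Gram matrices \cite{CPSV,ScheidererLength}.

The role of the field of coefficients was brought up by B.~Sturmfels, who asked whether a real decomposition of a rational polynomial can always be replaced by a rational one. This is possible for decompositions over totally real fields, at the cost of more squares (C.~Hillar \cite{Hillar}, R.~Quarez \cite{Quarez}), but not in general (C.~Scheiderer \cite{Scheiderer}). Laplagne \cite{Laplagne} proved that a sum of two squares over a field of odd degree is a sum of two rational squares, and found a sum of three squares over $\Q(\sqrt[3]{2})$ with no rational decomposition. All these results concern instances of one problem: given $f$ and $r$, over which fields is $f$ a sum of $r$ squares?

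We prove that for $r\ge64$ the answer can be the set of fields over which an arbitrary projective variety has a point. Given a projective variety $X$ over $\Q$, we construct $f\in\Q[s,t]$ such that, for $K=\R$ and for every real number field $K$,
\[
f \text{ is a sum of $r$ squares in } K[s,t] \iff X(K)\neq\emptyset .
\]
The same equivalence holds if the squares may carry positive weights. Recognizing the sums of $r$ squares in $\Q[s,t]$ is therefore equivalent to Hilbert's tenth problem over $\Q$. This equivalence is unconditional. By the negative solution of that problem in the recent preprints \cite{OpenAI,BB}, no algorithm computes the rational length of a polynomial in two variables, or the minimal rank of its rational positive semidefinite Gram matrices. In contrast, the problem is decidable for one variable and $r\ge 64$, and also when the number of squares is left free.

Universality theorems of this kind go back to N.~Mn\"ev \cite{Mnev}. The closest ones we know are those of Y.~Shitov \cite{Shitov} for tensor rank and of M.~Schaefer \cite{Schaefer} for linkages. We are not aware of one for the length of a polynomial. The difficulty is that a polynomial prescribes sums of entries of its Gram matrices, so that one cannot simply leave some entries free, and that neither the number of squares nor the number of variables may grow with $X$. We store all the unknowns of a Diophantine system as values of a single polynomial in one variable, and express the whole system by six polynomial identities.

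Section \ref{sec:control} gives the tools that control all the short decompositions of a polynomial, Section \ref{sec:dioph} gives the six identities, and Section \ref{sec:main} contains the main theorem and its consequences. Section \ref{sec:denom} adds an independent positive result, which extends Hillar's theorem to all real number fields by allowing a denominator. We do not determine the smallest possible number of squares: the cases $3\le r\le 63$ remain open.

\section{Preliminaries and notation}

\subsection{Length and rank}
Let $K$ be a subfield of $\R$ and $x=(x_1,\dots,x_n)$. A \emph{real number field} is a subfield of $\R$ of finite degree over $\Q$. For $f\in K[x]$, we write $\ell_K(f)$ for the least $r$ such that $f$ is a sum of $r$ squares in $K[x]$, and $\rho_K(f)$ for the least $r$ such that
\[
f=c_1p_1^2+\dots+c_rp_r^2,\qquad p_i\in K[x],\quad c_i\in K,\quad c_i>0 .
\]
These numbers are $\infty$ if there is no such decomposition. Clearly $\rho_K(f)\le\ell_K(f)$, with equality for $K=\R$. By the Gram matrix method \cite{CLR}, $\rho_K(f)$ is the minimal rank of a positive semidefinite Gram matrix of $f$ with entries in $K$. Homogenization changes neither number, so our results on $\Q[s,t]$ are also results on ternary forms.

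\subsection{Polynomials with vector coefficients}
A \emph{Euclidean space over $K$} is a finite dimensional $K$-vector space $E$ with a positive definite symmetric bilinear form. The form can be diagonalized over $K$, so it remains positive definite over $\R$. Let $E[x]$ be the set of polynomials with coefficients in $E$. Then $\rho_K(f)$ is the least dimension of a Euclidean space $E$ over $K$ such that $f=\ip pp$ for some $p\in E[x]$. We write $|v|^2=\sum v_i^2$ for $v\in K[x]^m$.

\begin{lemma}\label{lem:degree}
Let $p\in E[x]$ be non-zero. The total degree of $\ip pp$ in any subset of the variables is twice that of $p$. In particular, $p$ involves only the variables that occur in $\ip pp$.
\end{lemma}

\begin{proof}
If $q$ is the part of $p$ of highest degree in these variables, then $\ip qq\neq0$, as we see by evaluating at a real point where $q\neq0$.
\end{proof}

\subsection{Polynomials in one variable}
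We need the following result of Pourchet \cite{Pourchet}. For $K=\R$ the statement is elementary, with two squares.

\begin{theorem}\label{thm:pourchet}
Let $K$ be a real number field and $g\in K[t]$. If the image of $g$ under every embedding $K\to\R$ is non-negative on $\R$, then $g$ is a sum of five squares in $K[t]$.
\end{theorem}

\section{Controlling the decompositions of a polynomial}\label{sec:control}

In this section $K$ is any subfield of $\R$.

\subsection{Linear equations and norm equations}
Let $A,B_1,\dots,B_k$ be matrices over $\Q[x]$ with $m$ columns and let $g_1,\dots,g_k\in\Q[x]$. We look for solutions $v\in K[x]^m$ of
\begin{equation}\label{eq:system}
Av=0,\qquad |B_jv|^2=g_j\quad(1\le j\le k).
\end{equation}
We assume that
\begin{itemize}
\item[(H)] $B_1$ is the identity matrix, and the only $\xi\in\R^m$ with $A\xi=0$ and $B_j\xi=0$ for all $j\ge2$ is $\xi=0$.
\end{itemize}
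Let $m_j$ be the number of rows of $B_j$. We take new variables $z_1,\dots,z_k$, a vector $y_j$ of $m_j$ new variables for each $j$, and a vector $y_0$ with one new variable for each row of $A$. We define
\begin{equation}\label{eq:F}
F=\sum_{j=1}^k|y_j|^2+\Bigl|A^\top y_0+\sum_{j=1}^k z_jB_j^\top y_j\Bigr|^2+g_1+\sum_{j=1}^kz_j^2g_j .
\end{equation}
The first two terms consist of $r=m+m_1+\dots+m_k$ squares. The next result says that the other terms can be absorbed into these squares exactly when \eqref{eq:system} is solvable.

\begin{prop}\label{prop:frame}
Under assumption {\rm(H)} we have $\rho_K(F)\ge r$, and the following are equivalent:
\begin{enumerate}
\item the system \eqref{eq:system} has a solution in $K[x]^m$;
\item $\ell_K(F)=r$;
\item $\rho_K(F)=r$.
\end{enumerate}
\end{prop}

\begin{proof}
If $v$ is a solution of \eqref{eq:system}, then
\[
F=\sum_{j=1}^k|y_j-z_jB_jv|^2+\Bigl|v+A^\top y_0+\sum_{j=1}^k z_jB_j^\top y_j\Bigr|^2,
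\]
because the terms $\pm 2z_j\,y_j^\top B_jv$ cancel and $y_0^\top Av=0$. Hence $\ell_K(F)\le r$.

Now let $F=\ip pp$, where $p$ has coefficients in a Euclidean space $E$ over $K$. It remains to show that $\dim E\ge r$, and that \eqref{eq:system} is solvable if $\dim E=r$. By Lemma \ref{lem:degree},
\[
p=p_0+\sum_{j\ge1}\sum_i y_{ji}\,a_{ji}+\sum_\nu y_{0\nu}\,c_\nu,\qquad p_0,a_{ji},c_\nu\in E[x,z].
\]
Write $B_{ji}$ and $A_\nu$ for the rows of $B_j$ and $A$. Comparing coefficients of the variables $y$ gives
\begin{gather}
\ip{a_{ji}}{a_{j'i'}}=\delta_{jj'}\delta_{ii'}+z_jz_{j'}\,B_{ji}\cdot B_{j'i'},\label{eq:aa}\\
\ip{a_{ji}}{c_\nu}=z_j\,B_{ji}\cdot A_\nu,\qquad \ip{c_\nu}{c_\nu}=|A_\nu|^2,\label{eq:ac}\\
\ip{p_0}{a_{ji}}=\ip{p_0}{c_\nu}=0,\qquad \ip{p_0}{p_0}=g_1+\sum_jz_j^2g_j.\label{eq:p0}
\end{gather}
By Lemma \ref{lem:degree} again, $c_\nu\in E[x]$ and $a_{ji}=d_{ji}+z_jb_{ji}$ with $d_{ji},b_{ji}\in E[x]$.

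Setting $z=0$ in \eqref{eq:aa} shows that the $d_{ji}$ are orthonormal, and hence constant by Lemma \ref{lem:degree}. The terms of degree two in $z$ give $\ip{b_{ji}}{b_{j'i'}}=B_{ji}\cdot B_{j'i'}$. Since $B_1$ is the identity, the vectors $e_l:=b_{1l}$, $1\le l\le m$, are also orthonormal and constant. We have $\ip{b_{ji}}{e_l}=(B_j)_{il}$ and $\ip{b_{ji}}{b_{ji}}=|B_{ji}|^2$, and \eqref{eq:ac} gives the analogous relations for $c_\nu$. Therefore
\begin{equation}\label{eq:bc}
b_{ji}=\sum_l (B_j)_{il}\,e_l,\qquad c_\nu=\sum_lA_{\nu l}\,e_l,
\end{equation}
since in each case the difference of the two sides has norm zero.

We show next that every $d_{ji}$ is orthogonal to every $e_l$. Fix $j$ and $i$, and let $\xi\in K^m$ have coordinates $\xi_l=\ip{d_{ji}}{e_l}$. Setting $z=0$ in \eqref{eq:ac} gives $\ip{d_{ji}}{c_\nu}=0$. For $j'\ne j$, the coefficient of $z_{j'}$ in \eqref{eq:aa} gives $\ip{d_{ji}}{b_{j'i'}}=0$. By \eqref{eq:bc} this means that $A\xi=0$ and $B_{j'}\xi=0$ for all $j'\neq j$. If $j\ne1$ we get $\xi=B_1\xi=0$, and if $j=1$ we get $\xi=0$ from the second part of (H). So the $d_{ji}$ and the $e_l$ are $r$ orthonormal vectors, and $\dim E\ge r$.

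Suppose that $\dim E=r$, so that these vectors are a basis, and let $v_l=\ip{p_0}{e_l}\in K[x,z]$. From \eqref{eq:p0} and \eqref{eq:bc} we obtain $Av=0$ and $\ip{p_0}{d_{ji}}=-z_j(B_jv)_i$. In particular $\ip{p_0}{d_{1l}}=-z_1v_l$. As $p_0$ has degree at most one in $z$, it follows that $v\in K[x]^m$. Computing $\ip{p_0}{p_0}$ in our basis, we find
\[
|v|^2+\sum_jz_j^2|B_jv|^2=g_1+\sum_jz_j^2g_j,
\]
and so $|B_jv|^2=g_j$ for all $j$.
\end{proof}

\begin{example}
Take $m=1$, no linear equations, $B_1=B_2=(1)$ and $g_1=g_2=2$. Then
\[
F=y_1^2+y_2^2+(z_1y_1+z_2y_2)^2+2(1+z_1^2+z_2^2)
\]
is a rational SOS, and it is a sum of three squares over $K$ if and only if $\sqrt2\in K$. In that case
\[
F=(y_1-\sqrt2z_1)^2+(y_2-\sqrt2z_2)^2+(\sqrt2+z_1y_1+z_2y_2)^2 .
\]
\end{example}

\subsection{Adding a square}

\begin{lemma}\label{lem:add}
If $F\in K[x]$ and $u$ is a new variable, then $\rho_K(F+u^2)=\rho_K(F)+1$.
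\end{lemma}

\begin{proof}
If $F+u^2=\ip pp$, then $p=p_0+ud$ with $p_0,d\in E[x]$ and $\ip dd=1$. So $d$ is a constant unit vector. Since $\ip{p_0}{d}=0$, the coefficients of $p_0$ lie in the hyperplane $d^\perp$, and $F=\ip{p_0}{p_0}$. This proves one inequality, and the other is clear.
\end{proof}

\subsection{Reduction to two variables}
A Kronecker substitution $u=t^M$ removes a variable, but it can create new decompositions. We avoid this by substituting a polynomial whose level curves have many real points at infinity. Restriction to curves of high degree was used in \cite{CDLR} to produce polynomials of large length.

\begin{lemma}\label{lem:subst}
Let $F\in\Q[s,t,u,x]$ have degree at most $2D$ in $(s,t)$. Let
\[
h=\prod_{j=1}^{2D+1}(s-jt),\qquad f=F(s,t,h,x)\in\Q[s,t,x].
\]
Then $\ell_K(f)=\ell_K(F)$ and $\rho_K(f)=\rho_K(F)$.
\end{lemma}

\begin{proof}
A decomposition of $F$ gives one of $f$ by substitution. Conversely, let $f=\ip pp$ with $p\in E[s,t,x]$. It suffices to find $P\in E[s,t,u,x]$ with $F=\ip PP$.

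Let $M=2D+1$. Since $h$ is monic of degree $M$ in $s$, there is a unique $P\in E[s,t,u,x]$ with $\deg_sP<M$ and $p=P(s,t,h,x)$. Suppose that $P$ has degree $e>D$ in $(s,t)$, and let $P_e$ be its part of that degree. Choose real values $u=c$ and $x=\xi$ with $P_e(s,t,c,\xi)\neq0$. Then $P_e(\sigma,1,c,\xi)$ is a non-zero polynomial in $\sigma$ of degree less than $M$, so $P_e(j,1,c,\xi)\ne0$ for some $j\in\{1,\dots,M\}$.

As $j$ is a simple root of $h(\sigma,1)$, for large $t$ there is a real number $\sigma(t)$ with $h(\sigma(t),1)=c\,t^{-M}$ and $\sigma(t)\to j$ as $t\to\infty$. At the points $(t\sigma(t),t,\xi)$ we have $h=c$. Along these points $t^{-e}p$ tends to $P_e(j,1,c,\xi)\neq0$, while
\[
\ip pp=F(t\sigma(t),t,c,\xi)=O(t^{2D}).
\]
This contradicts $e>D$.

Hence $\ip PP-F$ has degree at most $2D<M$ in $s$. It vanishes when we set $u=h$, so it is zero by the uniqueness of the expansion in powers of $h$.
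\end{proof}

\section{Diophantine equations as identities between sums of squares}\label{sec:dioph}

Let $V$ be a finite system of polynomial equations over $\Q$ in $n$ unknowns, and let $V(K)$ be its set of solutions in $K^n$. We call $V$ \emph{bounded} if $V(\R)\subseteq[-1,1]^n$. In this section we replace a bounded system by polynomial identities whose number and size do not depend on $V$. Only their coefficients do.

Let $I^2=-1$. We identify $K^2$ with $K(I)$. For $\varphi=a+Ib$ with $a,b\in K[s,t]$, we call $a$ and $b$ the real and imaginary parts of $\varphi$, and we write $\bar\varphi=a-Ib$ and $|\varphi|^2=a^2+b^2$.

\subsection{A normal form}

\begin{lemma}\label{lem:normal}
From a bounded system $V$ one can compute a system
\begin{equation}\label{eq:normal}
L_j\bigl(\zeta_{\pi_1(j)},\zeta_{\pi_2(j)},1\bigr)^2=L'_j\bigl(\zeta_{\pi_1(j)},\zeta_{\pi_2(j)}\bigr),\qquad 1\le j\le M,
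\end{equation}
in unknowns $\zeta_1,\dots,\zeta_N\in K^2$ that is solvable over a field $K\subseteq\R$ if and only if $V(K)\ne\emptyset$. Here $L_j$ and $L'_j$ are rational linear forms in five and four coordinates, and $\pi_1,\pi_2\colon\{1,\dots,M\}\to\{1,\dots,N\}$. One can also compute a bound $R\ge1$ for the absolute values of the coordinates of all real solutions of \eqref{eq:normal}.
\end{lemma}

\begin{proof}
Since $2uv=(u+v)^2-u^2-v^2$, the polynomials of $V$ can be evaluated, starting from $u_0=1$ and the unknowns, by steps of the form $u_c=u_a^2$ or $u_c=\alpha u_a+\alpha' u_b$ with $\alpha,\alpha'\in\Q$. We take an unknown for each value computed and impose the equations
\[
1^2=u_0,\qquad u_a^2=u_c,\qquad 0^2=\alpha u_a+\alpha' u_b-u_c
\]
that describe these steps, and $0^2=u_c$ for each output $u_c$. The solutions of this system correspond bijectively to those of $V$. We obtain $R$ by following the same steps with absolute values, starting from the bound $1$.

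Now we take an unknown $\zeta_{ab}\in K^2$, standing for $(u_a,u_b)$, for each ordered pair $(a,b)$. We require the first coordinate of $\zeta_{ab}$ to equal the first coordinate of $\zeta_{aa}$, and its second coordinate to equal the first coordinate of $\zeta_{bb}$. Each of the previous equations can be written in terms of one $\zeta_{ab}$ and one $\zeta_{cc}$. All the equations now have the form \eqref{eq:normal}.
\end{proof}

\subsection{Six identities}
Let $\mu(t)=\prod_{j=1}^M(t-j)$. By interpolation we find $\sigma_1,\sigma_2\in\Q[t]$ with $\sigma_k(j)=\pi_k(j)$, and linear forms $L,L'$ with coefficients in $\Q[t]$ that specialize to $L_j,L'_j$ at $t=j$, for $1\le j\le M$. We take all these interpolating polynomials of degree less than $M$, and put
\[
\gamma_k=\sigma_k(t)+I\mu(t),\qquad c_k=s-\gamma_k\qquad(k=1,2).
\]
Our unknowns are the polynomials
\[
\psi,\varphi_1,\varphi_2,\chi_1,\chi_2\in K(I)[s,t],\qquad q,\varepsilon\in K[s,t],\qquad w,w'\in K[s,t]^5,
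\]
that is, $22$ elements of $K[s,t]$. We abbreviate
\[
\beta=L(\varphi_1,\varphi_2,\varepsilon),\qquad \eta=L'(\varphi_1,\varphi_2)+\mu q .
\]
For $G\in\Q[t]$ we consider the identities
\begin{gather}
c_k\chi_k=\bar c_k(\varphi_k-\psi)\qquad(k=1,2),\label{eq:L}\\
\begin{split}
\sum_{k=1}^2\bigl(|\chi_k|^2+|\varphi_k+\psi|^2\bigr)+|\psi|^2+q^2+(\eta+\varepsilon)^2&\\[-1ex]
{}+|w|^2+|w'|^2&=G(s)+G(t),
\end{split}\label{eq:N1}\\
|(2+I)\psi|^2+|w'|^2=G(s),\label{eq:N2}\\
\sum_{k=1}^2|(1+I)\varphi_k|^2+q^2+(\eta-\varepsilon)^2+(2\beta)^2+|w|^2=G(t),\label{eq:N3}\\
\varepsilon^2=1.\label{eq:N4}
\end{gather}

The values $\psi(1),\dots,\psi(N)$ will be the unknowns $\zeta_a$. The polynomial $\varphi_k$ will be $\psi(\gamma_k)$, so that the two arguments of the $j$-th equation are available at $t=j$. To force this we must say that $c_k$ divides $\varphi_k-\psi$. The quotient cannot serve as an unknown, because its norm depends on the solution in a way that we cannot compensate. Multiplied by $\bar c_k$, however, it has the same norm as $\varphi_k-\psi$, and the parallelogram law then separates the variables $s$ and $t$. Replacing a factor by its conjugate is the classical way of passing between representations as a sum of two squares.

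\begin{prop}\label{prop:six}
From a bounded system $V$ one can compute a square $G\in\Q[t]$ with the following property. If $K$ is $\R$ or a real number field, then \eqref{eq:L}--\eqref{eq:N4} have a solution over $K$ if and only if $V(K)\neq\emptyset$.
\end{prop}

\begin{proof}
If \eqref{eq:L} holds, then $|\chi_k|^2=|\varphi_k-\psi|^2$, and so
\[
\sum_{k=1}^2\bigl(|\chi_k|^2+|\varphi_k+\psi|^2\bigr)+|\psi|^2=2|\varphi_1|^2+2|\varphi_2|^2+5|\psi|^2 .
\]
Therefore, in the presence of \eqref{eq:L}, \eqref{eq:N2} and \eqref{eq:N3}, identity \eqref{eq:N1} is equivalent to $(\eta+\varepsilon)^2=(\eta-\varepsilon)^2+4\beta^2$, that is, to
\begin{equation}\label{eq:quad}
\beta^2=\varepsilon\eta .
\end{equation}

Suppose first that we have a solution of \eqref{eq:L}--\eqref{eq:N4}, for any $G$. By \eqref{eq:N4}, $\varepsilon=\pm1$, and after changing the sign of all the unknowns if necessary we may assume that $\varepsilon=1$. Lemma \ref{lem:degree}, applied to \eqref{eq:N2} and \eqref{eq:N3}, shows that $\psi$ depends only on $s$ and that $\varphi_1,\varphi_2,q$ depend only on $t$. Substituting $s=\gamma_k$ in \eqref{eq:L} gives
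\[
0=2I\mu\cdot\bigl(\varphi_k-\psi(\gamma_k)\bigr),
\]
so $\varphi_k=\psi(\gamma_k)$. Let $\zeta_a=\psi(a)$. Since $\gamma_k(j)=\pi_k(j)$, we have $\varphi_k(j)=\zeta_{\pi_k(j)}$, and \eqref{eq:quad} at $t=j$ is the $j$-th equation of \eqref{eq:normal}. Hence $V(K)\ne\emptyset$.

We now define $G$. Treat the $2N$ coordinates of $\zeta_1,\dots,\zeta_N$ as indeterminates. Let $\psi(s)$ be the polynomial of degree less than $N$ with $\psi(a)=\zeta_a$ for $1\le a\le N$. Let $\varphi_k=\psi(\gamma_k)$ and $\varepsilon=1$, and let $q$ be the quotient in the division of $\beta^2-L'(\varphi_1,\varphi_2)$ by the monic polynomial $\mu$. Then
\[
S(s)=5|\psi|^2,\qquad T(t)=2|\varphi_1|^2+2|\varphi_2|^2+q^2+(\eta-1)^2+4\beta^2
\]
are rational polynomials in $s$ or $t$ and in the coordinates of $\zeta$, of degree at most $4$ in the latter. Let $D$ be the larger of their degrees in $s$ and $t$. Let $C$ be the least positive integer that is at least $R^4$ times the sum of the absolute values of all their coefficients. We put
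\[
G(t)=\bigl(C(1+t^2)^D\bigr)^2 .
\]
For every real solution $\zeta$ of \eqref{eq:normal}, the polynomials $G(s)-S(s)$ and $G(t)-T(t)$ are then non-negative on $\R$.

Suppose finally that $V(K)\neq\emptyset$, and specialize $\zeta$ to a solution of \eqref{eq:normal} over $K$. The polynomial $\varphi_k-\psi=\psi(\gamma_k)-\psi(s)$ is divisible by $c_k$, so \eqref{eq:L} defines a polynomial $\chi_k$. The polynomial $\beta^2-L'(\varphi_1,\varphi_2)$ vanishes at $1,\dots,M$, so it equals $\mu q$, and \eqref{eq:quad} holds. Every embedding $K\to\R$ sends $\zeta$ to a real solution of \eqref{eq:normal}. By Theorem \ref{thm:pourchet} there are $w'\in K[s]^5$ and $w\in K[t]^5$ with $|w'|^2=G(s)-S(s)$ and $|w|^2=G(t)-T(t)$. This gives \eqref{eq:N2} and \eqref{eq:N3}, and \eqref{eq:N1} follows from \eqref{eq:quad}.
\end{proof}

\section{Sum of squares of 64 polynomials over a real field}\label{sec:main}

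We can now state and prove the main result.

\begin{theorem}\label{thm:main}
From an integer $r\ge64$ and a bounded system $V$ one can compute a polynomial $f\in\Q[s,t]$ with
\[
r\le\ell_\R(f)\le\ell_\Q(f)\le r+7
\]
such that, if $K$ is $\R$ or a real number field, the following are equivalent:
\begin{enumerate}
\item $V$ has a solution over $K$;
\item $f$ is a sum of $r$ squares in $K[s,t]$;
\item $f$ has a positive semidefinite Gram matrix of rank at most $r$ with entries in $K$.
\end{enumerate}
The degree of $f$ is bounded in terms of $r$, the number of unknowns, and the number and degrees of the equations of $V$. If $r$ is fixed and the equations have degree at most two, $f$ is computed in polynomial time.
\end{theorem}

\begin{proof}
We first write the identities of Proposition \ref{prop:six} in the form \eqref{eq:system}. Let $v$ be the vector of the $22$ polynomials that are squared on the left of \eqref{eq:N1}: the real and imaginary parts of $\chi_1$, $\chi_2$, $\varphi_1+\psi$, $\varphi_2+\psi$ and $\psi$, the polynomials $q$ and $\eta+\varepsilon$, and the entries of $w$ and $w'$. The passage from the original unknowns to $v$ is linear and invertible over $\Q[s,t]$, because
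\[
\varphi_k=(\varphi_k+\psi)-\psi,\qquad \varepsilon=(\eta+\varepsilon)-L'(\varphi_1,\varphi_2)-\mu q .
\]
So \eqref{eq:L} becomes $Av=0$ for a matrix $A$ with four rows. The identities \eqref{eq:N1}--\eqref{eq:N4} become $|B_jv|^2=g_j$, where $B_1$ is the identity, $B_2,B_3,B_4$ have $7$, $12$ and $1$ rows, and
\[
(g_1,g_2,g_3,g_4)=\bigl(G(s)+G(t),\,G(s),\,G(t),\,1\bigr).
\]
If $B_2v$, $B_3v$ and $B_4v$ vanish, then so do $\psi,w',\varphi_1,\varphi_2,q,w$ and $\varepsilon$. If moreover $Av=0$, then $\chi_1=\chi_2=0$, and so $v=0$. Hence (H) holds.

Let $F$ be the polynomial \eqref{eq:F}. The number of squares in Proposition \ref{prop:frame} is
\[
22+(22+7+12+1)=64 .
\]
Since $G$ is a square, $g_1+\sum z_j^2g_j$ is a sum of seven rational squares, and $\ell_\Q(F)\le71$. By Propositions \ref{prop:frame} and \ref{prop:six}, $F$ satisfies the inequalities and equivalences of the theorem for $r=64$. We add to $F$ the squares of $r-64$ new variables. By Lemma \ref{lem:add} the result satisfies them for the given $r$. We then remove the $r-14$ variables other than $s$ and $t$, one at a time, by Lemma \ref{lem:subst}. This gives $f$.

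The numbers $M$ and $N$, and hence the degree of $F$, are bounded in terms of the number of unknowns and the number and degrees of the equations. Each variable removed occurs with degree at most two, so each use of Lemma \ref{lem:subst} replaces the bound $2D$ for the degree in $(s,t)$ by $6D+2$. This bounds $\deg f$.

For quadratic equations, $M$, $N$ and $\log R$ are polynomial in the size of $V$. The polynomials $S$ and $T$ have degree at most four in the coordinates of $\zeta$, so they and $G$ are computed in polynomial time. For fixed $r$, the remaining steps are a fixed number of operations on polynomials in a fixed number of variables.
\end{proof}

\begin{coro}\label{coro:projective}
From $r\ge64$ and a projective variety $X$ over $\Q$ one can compute a sum $f$ of $r+7$ squares in $\Q[s,t]$ such that, for $K=\R$ and for every real number field $K$, the polynomial $f$ is a sum of $r$ squares in $K[s,t]$ if and only if $X(K)\ne\emptyset$.
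\end{coro}

\begin{proof}
Let $X\subseteq\PP^n$ be given by homogeneous equations. Let $V$ be the system, in the entries of a symmetric matrix $P$ of size $n+1$, which says that $P^2=P$, that $\Tr P=1$, and that each column of $P$ satisfies the equations of $X$. Its real solutions are orthogonal projections, so $V$ is bounded. A point $x\in X(K)$ gives the solution $xx^\top/|x|^2$, and a non-zero column of a solution is a point of $X(K)$. Now apply Theorem \ref{thm:main}.
\end{proof}

Hilbert's tenth problem over $\Q$ asks for an algorithm that decides whether a rational polynomial has a rational zero. To pass from affine to projective varieties we use the following result of B.~Poonen \cite[Theorem 1.3]{Poonen}.

\begin{theorem}\label{thm:poonen}
Given a projective variety $X$ over $\Q$ and an open subvariety $U\subseteq X$, one can construct algorithmically a projective variety $Y$ and a morphism $\pi\colon Y\to X$ with $\pi(Y(\Q))=U(\Q)$.
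\end{theorem}

\begin{coro}\label{coro:H10}
Fix $r\ge64$. For $f\in\Q[s,t]$, the problems of deciding whether $\ell_\Q(f)\le r$ and whether $\rho_\Q(f)\le r$ are both Turing equivalent to Hilbert's tenth problem over $\Q$. This remains true for polynomials known to satisfy $\ell_\R(f)=r$ and $\ell_\Q(f)\le r+7$.
\end{coro}

\begin{proof}
The summands in a decomposition of $f$ have degree at most $\frac12\deg f$, and the non-negative rationals are the sums of four rational squares. So both problems ask for a rational solution of a finite system of equations, or equivalently for a rational zero of the sum of their squares.

Conversely, Theorem \ref{thm:poonen}, applied to the projective closure of an affine hypersurface, reduces Hilbert's tenth problem over $\Q$ to the existence of rational points on projective varieties. The proof of Corollary \ref{coro:projective} reduces this to the case of bounded systems $V$. By Tarski's decision procedure we may assume that $V(\R)\neq\emptyset$. The polynomial of Theorem \ref{thm:main} then has $\ell_\R(f)=r$ and $\ell_\Q(f)\le r+7$, and each of the two conditions is equivalent to $V(\Q)\ne\emptyset$.
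\end{proof}

The next corollary is the only statement in this paper that depends on recent preprints. The first part uses the theorem of \cite{OpenAI} that Hilbert's tenth problem over $\Q$ is undecidable. The second uses the theorem of M.~Bhargava and A.~Burungale \cite{BB} that $\Z$ is Diophantine in $\Q$.

\begin{coro}\label{coro:undecidable}
Fix $r\ge64$. No algorithm decides whether a polynomial in $\Q[s,t]$ is a sum of $r$ squares in $\Q[s,t]$. Moreover, there is an integer $d$ such that no algorithm decides this for the polynomials of degree at most $d$.
\end{coro}

\begin{proof}
The first statement follows from Corollary \ref{coro:H10} and \cite{OpenAI}. By \cite{BB} and the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, there is an affine variety $U\subseteq\mathbb A^1\times\mathbb A^k$ over $\Q$ such that the first projection of $U(\Q)$ is a non-recursive set $\Lambda\subseteq\Z$. We apply Theorem \ref{thm:poonen} to the closure of $U$ in $\PP^1\times\PP^k$, and let $Y_a$ be the fiber of $Y\to\PP^1$ over $a\in\Z$. Then $Y_a(\Q)\neq\emptyset$ if and only if $a\in\Lambda$. The varieties $Y_a$ are defined by specializing a fixed set of equations, so the polynomials attached to them by Corollary \ref{coro:projective} have bounded degree.
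\end{proof}

Over the reals the problem is decidable, and Theorem \ref{thm:main} determines its complexity. Recall that $\exists\R$ is the class of problems that reduce in polynomial time to the existential theory of the reals. It contains NP.

\begin{coro}
Fix $r\ge64$. It is $\exists\R$-complete to decide whether a polynomial in $\Q[s,t]$, given by the list of all its coefficients, is a sum of $r$ squares in $\R[s,t]$.
\end{coro}

\begin{proof}
The problem is a system of quadratic equations in the coefficients of the summands, so it lies in $\exists\R$. It is $\exists\R$-complete to decide whether rational polynomials of degree at most two have a common zero in the unit ball \cite[Lemma 3.9]{Schaefer}. Adding a new unknown $x_0$ and the equation $x_0^2+x_1^2+\dots+x_n^2=1$ gives a bounded quadratic system, to which Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
The number of variables in these results is optimal. By Theorem \ref{thm:pourchet}, for $r\ge5$ a polynomial in $\Q[t]$ is a sum of $r$ squares exactly when it is non-negative. Some lower bound on $r$ is also needed. To decide whether a non-zero $f\in\Q[x]$ is a sum of two rational squares, list its finitely many divisors $g\in\Q(I)[x]$ up to scalars, and test whether $f/|g|^2$ is a constant that is a sum of two rational squares. We have no reason to believe that $64$ is the threshold, and we do not know whether the problem is decidable for three squares.
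\end{remark}

\section{Sum of squares with denominators over a real number field}\label{sec:denom}

Theorem \ref{thm:main} shows that a short real decomposition is of no help in deciding whether a short rational one exists. If we ask only for a rational certificate of non-negativity, and allow a denominator, a decomposition over a number field can always be converted. Scheiderer \cite[Section 3]{Scheiderer} found the minimal denominators for his norm forms. The following bound holds for every polynomial. Its proof starts from the trace form argument of \cite[Section 1]{Scheiderer}.

\begin{theorem}\label{thm:denom}
Let $K$ be a number field with $r_1\ge1$ real embeddings and $r_2$ pairs of complex embeddings. Let $f\in\Q[x_1,\dots,x_n]$ have degree $2d$ and be a sum of squares in $K[x]$. If the integer $k\ge0$ satisfies
\begin{equation}\label{eq:k}
r_2\Bigl(1+\frac d{k+1}\Bigr)^n<r_1+r_2,
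\end{equation}
then there is a non-zero $h\in\Q[x]$ of degree at most $2k$ such that $h$ and $hf$ are sums of squares in $\Q[x]$.
\end{theorem}

\begin{proof}
Let $f=p_1^2+\dots+p_l^2$, where $\deg p_i\le d$ by Lemma \ref{lem:degree}. The Clifford matrices
\[
\Gamma_i=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(i-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes\begin{pmatrix}1&0\\0&1\end{pmatrix}^{\otimes(l-i)}
\]
of size $N=2^l$ are symmetric, anticommute and have square one. So $\Gamma=\sum p_i\Gamma_i$ satisfies $|\Gamma u|^2=f\,|u|^2$ for all $u\in K[x]^N$.

The rational quadratic form $\tau(u)=\Tr_{K/\Q}|u|^2$ on $K^N$ has $N(r_1+r_2)$ positive and $Nr_2$ negative eigenvalues. Let $W\subseteq K^N$ be a $\Q$-subspace of dimension $N(r_1+r_2)$ on which $\tau$ is positive definite. Multiplication by $\Gamma$ induces a $\Q$-linear map
\[
W[x]_{\le k}\longrightarrow (K^N/W)[x]_{\le k+d}
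\]
between spaces of dimensions $N(r_1+r_2)\binom{n+k}{n}$ and $Nr_2\binom{n+k+d}{n}$. The second binomial coefficient is $\prod_{j=1}^n\bigl(1+\frac d{k+j}\bigr)$ times the first, so by \eqref{eq:k} the kernel contains some $u\ne0$. Both $u$ and $\Gamma u$ have coefficients in $W$. Hence $h=\tau(u)\ne0$ and $\tau(\Gamma u)$ are sums of squares in $\Q[x]$. Since $f$ is rational, $\tau(\Gamma u)=hf$.
\end{proof}

\begin{remark}
If $K$ is totally real we can take $k=0$, which is Hillar's theorem. In general, Bernoulli's inequality shows that $k=\lceil nd(1+r_2/r_1)\rceil$ satisfies \eqref{eq:k}.
\end{remark}

\end{document}
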